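\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}

\title[Theodorsen equation and barriers]{A Barrier Proof of Conformal Stability and Elliptic Persistence on Star-Shaped Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arioli proved, with computer assistance, that the Theodorsen equation and the Dirichlet problem for $-\Delta v=v^3$ can be solved in prescribed algebras of analytic functions, throughout explicit neighborhoods of eleven star-shaped domains. We prove both theorems, with the same weights and the tabulated radii, by classical arguments. A subharmonic barrier bounds the derivative of the Riemann map, and a scalar differential equation continues the boundary correspondence to a strip. The elliptic solutions are least-energy solutions, continued along complex characteristics. No approximate solution is constructed. The numerical work consists in evaluating a few closed formulas for each domain, for which a pocket calculator suffices.
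\end{abstract}

\maketitle

\section{Introduction}

Let $r$ be a positive, real-analytic, $2\pi$-periodic function, and let $\Omega_r$ be the domain bounded by the curve $r(\theta)e^{i\theta}$. We consider the Theodorsen equation
\begin{equation}\label{eq:theo}
u=\mathcal H\bigl[\log r(\,\cdot+u(\cdot))\bigr],
\end{equation}
in which $\mathcal He^{ikt}=-i\operatorname{sgn}(k)e^{ikt}$, and the problem
\begin{equation}\label{eq:pde}
-\Delta v=v^3\quad\text{in }\Omega_r,\qquad v=0\quad\text{on }\partial\Omega_r .
\end{equation}
The first describes the Riemann map $f_r:\D\to\Omega_r$ with $f_r(0)=0$ and $f_r'(0)>0$. The substitution $w=v\circ f_r$ turns the second into
\begin{equation}\label{eq:disk}
-\Delta w=q_rw^3\quad\text{in }\D,\qquad w=0\quad\text{on }\partial\D,\qquad q_r=|f_r'|^2 .
\end{equation}

Solvability of both problems is classical \cite{Wolfersdorf,CCN}. The theorems of Arioli \cite{Arioli} are quantitative. For all $r$ near certain strongly noncircular reference functions, they place $u$ and $w$ in algebras with given exponential weights, and they confine $u$ to a ball of given radius. The proof in \cite{Arioli}, which is the only one we know, computes approximate solutions and approximate Wiener--Hopf factors in multiple precision. It then validates two Newton-like maps by interval arithmetic.

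We estimate the exact solutions instead. Put $P=zf_r'/f_r$. The function $\theta(t)=t+u(t)$ satisfies
\[
\theta'(t)=P(e^{it})\,\frac{r}{r-ir'}\bigl(\theta(t)\bigr).
\]
The factor $P(e^{it})$ is already holomorphic for $\Im t>0$. A bound for $P$ therefore continues $\theta$ to a strip of known width, and it also controls the variation of $\theta$ with $r$. We obtain this bound by comparing the Green function of $\Omega_r$ with an explicit subharmonic function. For the elliptic problem, we show that a smooth solution of \eqref{eq:disk} has the required analyticity as soon as the product of bounds for $|f_r'|$ and $|w|$ is at most $298$.

Several ingredients are borrowed. The Riemann--Hilbert form of the linearized equation is due to Wegmann \cite{Wegmann} and H\"ubner \cite{Hubner}; we combine it with an identity of Rellich type. The solutions come from Nehari's method, in the nodal form of \cite{CCN,LWW}, and we bound them by a level-set argument in the manner of \cite{PR}. Continuation along complex characteristics, with reflection at the boundary, is Lewy's method \cite{Lewy,Muller}. The Zernike algebra is that of \cite{AK}. No result of \cite{Arioli} is used.

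Section~\ref{sec:main} contains the statements, and Section~\ref{sec:theo} the classical facts about \eqref{eq:theo}. The barrier is built in Section~\ref{sec:barrier} and applied in Section~\ref{sec:stability}. The constants are evaluated in Section~\ref{sec:verification}, and Section~\ref{sec:elliptic} treats \eqref{eq:pde}. The appendix lists the facts on Zernike polynomials that we need.

\section{Functional setting and main results}\label{sec:main}

The space $\mathcal A_\rho$ consists of the real series $u=a_0+\sum_{k\ge1}(a_k\cos kt+b_k\sin kt)$ with
\[
\|u\|_\rho=|a_0|+\sum_{k\ge1}(|a_k|+|b_k|)\rho^k<\infty .
\]
The space $\mathcal C_\varrho$ consists of the real Zernike series on $\D$,
\[
w=\sum_{m,l\ge0}R^m_{m+2l}(|z|)\,(a_{m,l}\cos m\vartheta+b_{m,l}\sin m\vartheta),\qquad
\|w\|_\varrho=\sum_{m,l\ge0}(|a_{m,l}|+|b_{m,l}|)\varrho^{m+2l}<\infty,
\]
where $\vartheta=\arg z$ and $b_{0,l}=0$. As in \cite{Arioli}, the weights are
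\[
\sigma=2,\qquad\rho=65/64,\qquad\varrho=513/512 .
\]
Table~\ref{tab:data} lists the reference functions $r_0=1+2^{-10}\sum_k(A_k\cos kt+B_k\sin kt)$ of \cite{Arioli}, together with the radii $\delta_r$ and $R_u$ obtained there. We work in the ball
\[
\mathcal R=\{r\in\mathcal A_\sigma:\|r-r_0\|_\sigma<2^{-22}\}.
\]
It contains every neighborhood of $r_0$ considered in \cite{Arioli}, where $\delta_{\rm PDE}\le\delta_r\le2^{-22}$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllcc}
Domain&$A_1,A_2,\dots$&$B_1,B_2,\dots$&$\delta_r$&$R_u$\\\hline
Triblob&$51,-100,55,80$&$0,50,-100,-90$&$2^{-24}$&$2^{-16}$\\
Tripuff&$51,-1,55,80,1$&$50,-10,-90,20,12$&$2^{-23}$&$2^{-16}$\\
Cusp&$500$&$800$&$2^{-35}$&$2^{-23}$\\
Eight&$0,200$&$200,-500$&$2^{-30}$&$2^{-20}$\\
Five Star&$0$&$0,0,0,0,180$&$2^{-23}$&$2^{-16}$\\
Five Star$_*$&$0$&$0,0,0,0,120$&$2^{-22}$&$2^{-16}$\\
Mushroom&$100,0,0,200$&$300$&$2^{-27}$&$2^{-18}$\\
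Shamrock&$0,0,300$&$0$&$2^{-23}$&$2^{-16}$\\
Six Star&$0,0,0,0,0,100$&$0$&$2^{-22}$&$2^{-16}$\\
Pillow&$-51,50,-55,-80$&$0,30,5,-10$&$2^{-22}$&$2^{-16}$\\
Square&$0,0,0,-143,0,0,0,45$&$0$&$2^{-23}$&$2^{-16}$
\end{tabular}
\medskip
\caption{The data of \cite{Arioli}. The other starred configurations there have the same $r_0$, $\delta_r$ and $R_u$ as their unstarred versions.}\label{tab:data}
\end{table}

\begin{theorem}[Stability of the conformal parametrisation]\label{thm:conformal}
Let $r_0$ be as in Table~\ref{tab:data} and let $r\in\mathcal R$.
\begin{enumerate}
\item The function $r$ is positive, so that $\Omega_r$ is a star-shaped Jordan domain.
\item Equation \eqref{eq:theo} has exactly one continuous periodic solution $u_r$. It belongs to $\mathcal A_\rho$, and
\[
\|u_r-u_{\tilde r}\|_\rho\le L\|r-\tilde r\|_\sigma\qquad(r,\tilde r\in\mathcal R),
\]
with $L<R_u/\delta_r$ given in Table~\ref{tab:check}. In particular, if $\|r-r_0\|_\sigma<\delta_r$, then \eqref{eq:theo} has a unique solution in the ball $B_{R_u}(\bar u)\subset\mathcal A_\rho$, where $\bar u=u_{r_0}$.
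\item The boundary values of $f_r$ are $f_r(e^{it})=r(t+u_r(t))e^{i(t+u_r(t))}$.
\item The map $f_r=\sum_kf_{r,k}z^k$ is holomorphic for $|z|\le e^{0.017}$, and $\sum_k|f_{r,k}|\rho^k\le60$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Persistence of elliptic solutions]\label{thm:elliptic}
Let $r_0$ be as in Table~\ref{tab:data}. For every $r\in\mathcal R$, problem \eqref{eq:pde} has a least-energy positive solution and a least-energy sign-changing solution. Fix either type, and let $\mathcal S_r$ be the set of pullbacks $v\circ f_r$ of these solutions. Then
\[
\mathcal S_r\subset\mathcal C_\varrho,\qquad\|w\|_\varrho<2^{37}\quad(w\in\mathcal S_r,\ r\in\mathcal R).
\]
Thus they all lie in a fixed ball of $\mathcal C_\varrho$ around any reference solution in that space. Moreover, $\sup_{w\in\mathcal S_r}\operatorname{dist}_{\mathcal C_\varrho}(w,\mathcal S_{r_0})\to0$ as $r\to r_0$ in $\mathcal A_\sigma$.
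\end{theorem}

\begin{remark}
These statements contain the assertions of \cite[Theorems 2.1 and 2.2]{Arioli}; the second of those prescribes no radius for the ball in $\mathcal C_\varrho$. The computation in \cite{Arioli} also yields tight enclosures around stored lists of coefficients. We do not recover these enclosures, and we do not claim that our elliptic solutions are the ones computed there.
\end{remark}

\section{Conformal maps and the Theodorsen equation}\label{sec:theo}

Let $r\in\mathcal A_\sigma$ be positive and write $f=f_r$. Since $\partial\Omega_r$ is a regular analytic curve, $f$ extends conformally to a neighborhood of $\overline\D$. There $P=zf'/f$ is holomorphic and has no zeros, and $P(0)=1$. The next fact is classical; see \cite{Wolfersdorf}.

\begin{proposition}\label{prop:classical}
The only continuous periodic solution of \eqref{eq:theo} is $u_r(t)=\Im\log(f(z)/z)$, $z=e^{it}$, where the logarithm is real at $0$. With $\theta=t+u_r$, one has
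\begin{equation}\label{eq:ode}
f(e^{it})=r(\theta)e^{i\theta},\qquad\theta'=P(e^{it})\,\mu(\theta),\qquad\mu:=\frac r{r-ir'} .
\end{equation}
\end{proposition}

\begin{proof}
The first identity holds because $f(e^{it})$ is the boundary point with argument $\theta$. It gives $\log(f/z)=\log r(\theta)+iu_r$ on $\partial\D$, hence \eqref{eq:theo}. Its derivative is the second identity.

Conversely, let $u$ be a continuous solution. Then $\log r(t+u)+iu$ is the trace of a function $F$ in the disk algebra with $F(0)$ real. The map $ze^F$ sends $\partial\D$ to $\partial\Omega_r$ with degree one. By the argument principle and the open mapping theorem, it is a bijection of $\D$ onto $\Omega_r$. Hence it equals $f$, and $u=u_r$.
\end{proof}

From now on we write
\[
r(\theta)=a_0+\sum_{k\ge1}c_k\cos\varphi_k,\qquad c_k=\sqrt{a_k^2+b_k^2},\qquad\varphi_k=k\theta-\text{const}.
\]
A primed sum runs over $k\ge2$.

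\section{A barrier for the Green function}\label{sec:barrier}

We inscribe in $\Omega_r$ a lima\c con, whose conformal map is explicit, and use an elementary function in the layer between the two curves. Put $c=c_1$, choose $b>c$ and $p\ge0$, and set
\begin{gather*}
\ell=b+c\cos\varphi_1,\qquad S=a_0-b,\qquad\bar g=S+{\sum}'c_k,\\
s=\sqrt{b^2-c^2},\qquad\varepsilon=\frac cs,\qquad\kappa=\frac c{b+s},\qquad\tau_k=\kappa^k\varepsilon\,\frac{b+c}{b-c}.
\end{gather*}
The proof produces the constants
\begin{align*}
Q&=2pc+{\sum}'c_k\,|k^2-1-2p+2ip\varepsilon k|,\qquad\qquad
\Gamma=p\bar g+{\sum}'\frac{c_k(k+1)^2}{2(k+1+p)},\\
C&=\frac1s\Bigl\{b+(1+p)S+{\sum}'c_k(k+1+p+\tau_k)+\max_{|\xi|\le\varepsilon}\bigl[(S-s)\xi+\Gamma(\varepsilon^2-\xi^2)\bigr]\Bigr\}.
\end{align*}

\begin{proposition}\label{prop:barrier}
Assume that
\begin{equation}\label{eq:H1}
r>\ell,\qquad p\bigl(pb-|1-p|c\bigr)\ge0,\qquad Q\le(1+2p)a_0 .
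\end{equation}
Then, on $\overline\D$,
\[
\Re P>0,\qquad|P|\le M_0:=C\Bigl(1+\frac{\bar g}{b-c}\Bigr)^p .
\]
\end{proposition}

\begin{proof}
After a rotation, $\varphi_1=\theta$. Put $g=r-\ell$, $\psi=\ell'/\ell$ and $\xi=s/\ell-b/s\in[-\varepsilon,\varepsilon]$. From $\ell''=b-\ell$ and $\ell'^2=c^2-(\ell-b)^2$ we get
\begin{equation}\label{eq:xi}
\psi^2=\varepsilon^2-\xi^2,\qquad\ell\psi'=s\xi,\qquad\ell(1+\psi^2)=b-s\xi .
\end{equation}

\emph{The layer.} In polar coordinates $(R,\theta)$, define
\[
U=\ell^p\,(r-R)\,R^{-1-p}\qquad\text{for }\ell\le R\le r .
\]
Differentiation gives
\[
R^{3+p}\ell^{-p}\Delta U=\bigl[r''+2p\psi r'+(1+2p)r\bigr]+(r-R)\,p\bigl[\psi'+p(1+\psi^2)\bigr].
\]
Estimate the first bracket mode by mode, dropping the term $2p\psi\ell'\ge0$. It is at least $(1+2p)a_0-Q$. By \eqref{eq:xi}, the second bracket equals $(pb+(1-p)s\xi)/\ell$, and $|s\xi|\le c$. So \eqref{eq:H1} gives $\Delta U\ge0$.

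On the curve $R=\ell$ we have $U=g/\ell$. The outward flux through this curve, per unit of $\theta$, is
\begin{equation}\label{eq:outer}
\ell U_R-\psi U_\theta=-\bigl(\ell+(1+p)g+\psi r'+p\psi^2g\bigr)/\ell .
\end{equation}

\emph{The lima\c con.} In $\Omega_\ell$, let $U$ be the harmonic extension of $g/\ell$ plus $C$ times the Green function of $\Omega_\ell$ with singularity $-\log R$. The polynomial $b\zeta+\frac c2(1+\zeta^2)$ maps $\D$ conformally onto $\Omega_\ell$. It sends $e^{i\theta}$ to $\ell(\theta)e^{i\theta}$ and $-\kappa$ to $0$. The Poisson kernel at $-\kappa$ is
\begin{equation}\label{eq:poisson}
s/\ell=\sum_{j\in\mathbb Z}(-\kappa)^{|j|}e^{ij\theta}.
\end{equation}
Flux is conformally invariant. Seen from the inside, it therefore equals $\Lambda(g/\ell)-Cs/\ell$, where $\Lambda e^{ij\theta}=|j|e^{ij\theta}$.

\emph{The interface.} The function $U$ is subharmonic across $R=\ell$ if the inner flux is at most \eqref{eq:outer}, that is, if
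\begin{equation}\label{eq:jump}
\ell\Lambda(g/\ell)+\ell+(1+p)g+\psi r'+p\psi^2g\le Cs .
\end{equation}
Comparing \eqref{eq:poisson} with the Fourier series of $\log\ell$ gives $\Lambda(s/\ell)=\psi'$. Hence $\ell\Lambda(1/\ell)=\xi$. Next, $\Lambda=-i\partial_\theta$ on nonnegative modes. So $\ell\Lambda(e^{i\varphi_k}/\ell)$ differs from $(k+i\psi)e^{i\varphi_k}$ by at most
\[
\frac{2(b+c)}s\sum_{j>k}(j-k)\kappa^j=\tau_k .
\]
Since $g=S+\sum'c_k\cos\varphi_k$, the left side of \eqref{eq:jump} is at most
\[
b-s\xi+S(1+p+p\psi^2+\xi)+{\sum}'c_k\bigl(|k+1+p+i(k+1)\psi|+p\psi^2+\tau_k\bigr).
\]
Now use $|x+iy|\le x+y^2/(2x)$ for $x>0$, and $\psi^2=\varepsilon^2-\xi^2$. This gives \eqref{eq:jump}.

\emph{Comparison.} Let $G=-\log|f^{-1}|$. The function $U-CG$ is subharmonic in $\Omega_r$ and vanishes on the boundary, so $U\le CG$. On the boundary we obtain
\[
\Re\frac1P=-RG_R\ge-\frac{RU_R}C=\frac1C\Bigl(\frac\ell r\Bigr)^p\ge\frac1{M_0}.
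\]
By the minimum principle, $\Re(1/P)\ge1/M_0$ on $\overline\D$.
\end{proof}

\section{Stability under perturbations of the boundary}\label{sec:stability}

In this section we assume \eqref{eq:H1}. We also take $M>0$, $d>0$ and $0<\eta<\log2$ such that
\begin{equation}\label{eq:H2}
\begin{gathered}
M_0\le M,\qquad\sum c_k\le a_0,\qquad d\le b-c,\qquad d\le a_0-\sum c_k|\cosh k\eta-k\sinh k\eta|,\\
T:=\sum c_k\Bigl(\cosh k\eta-1+\bigl|k\sinh k\eta+1-\tfrac85\cosh k\eta\bigr|\Bigr)\le\tfrac35a_0 .
\end{gathered}
\end{equation}
Put
\[
\Sigma=\{0\le\Im\theta\le\eta\},\qquad y=\frac\eta M\log_2\frac85 .
\]

\subsection{Analytic continuation}

\begin{lemma}\label{lem:strip}
On $\Sigma$ one has
\begin{equation}\label{eq:mu}
\Re(r-ir')\ge d,\qquad\bigl|\mu-\tfrac{15}{16}\bigr|\le\tfrac{25}{16},\qquad|2\mu-1|\le4 .
\end{equation}
The function $\theta(t)$ continues holomorphically to $0\le\Im t<y$, with values in $\Sigma$.
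\end{lemma}

\begin{proof}
At $\theta=x+i\eta$, with $\varphi_k$ evaluated at $x$,
\[
\Re r=a_0+\sum c_k\cosh k\eta\,\cos\varphi_k,\qquad\Im r'=-\sum kc_k\sinh k\eta\,\cos\varphi_k .
\]
Write $r=(a_0-\sum c_k)+\sum c_k(1+\cos(\varphi_k+ik\eta))$. Since $|1+\cos(\varphi+i\tau)|=\cosh\tau+\cos\varphi$,
\[
|r|\le a_0+\sum c_k(\cosh k\eta-1+\cos\varphi_k).
\]
By \eqref{eq:H2}, the superharmonic functions $\Re(r-ir')-d$ and $\Re(\frac85r-ir')-|r|$ are thus nonnegative for $\Im\theta=\eta$. They are nonnegative on $\mathbb R$, hence on $\Sigma$. The second gives $|\mu|\le|1+\frac35\mu|$, which is the disk in \eqref{eq:mu}. In this disk $|2\mu-1|\le4$.

The function $2\mu-1=(r+ir')/(r-ir')$ has modulus one on $\mathbb R$. The three-lines theorem yields
\[
|\mu(\theta)|\le\tfrac12\bigl(1+4^{\Im\theta/\eta}\bigr)\qquad\text{on }\Sigma .
\]
On $\mathbb R$, the function $\theta$ is analytic and $\theta'=\Re P>0$. So it continues, with values in $\Sigma$, to a maximal strip $0\le\Im t<y_0$, in which \eqref{eq:ode} persists. Along a vertical line, $\Im\theta$ grows at a rate of at most $M|\mu(\theta)|$. To reach $\eta$ it needs a height of at least
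\[
\int_0^\eta\frac{2\,dx}{M(1+4^{x/\eta})}=y .
\]
Suppose that $y_0<y$. As $\theta'$ is bounded, $\theta$ extends continuously to the line $\Im t=y_0$, and $\Im\theta<\eta$ there. Also $\Im\theta>0$ there, because $r(\theta)e^{i\theta}=f(e^{it})$ is not a boundary point. The local existence theorem for the differential equation \eqref{eq:ode} then enlarges the strip, a contradiction.
\end{proof}

By reflection, $\theta$ is holomorphic for $|\Im t|<y$, and \eqref{eq:ode} continues $f$ to $|z|<e^y$. Let $z=e^{i\bar t}$ with $0\le\Im t<y$, and let $\theta=\theta(t)$. Then $|f(z)|=e^{\Im\theta}|r(\theta)|$, and
\[
|zf'(z)|=e^{\Im\theta}\,|\theta'|\,|(r+ir')(\theta)|=|f(z)|\,|P(e^{it})|\,|2\mu(\theta)-1|.
\]
Consequently,
\begin{equation}\label{eq:fbound}
|f|\le e^\eta\max_\Sigma|r|,\qquad|f'|\le4Me^\eta\max_\Sigma|r|\qquad\text{for }1\le|z|<e^y .
\end{equation}

\subsection{Dependence of the solution on the boundary}

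\begin{proposition}\label{prop:lipschitz}
Suppose that every function on the segment $[r,\tilde r]\subset\mathcal A_\sigma$ satisfies \eqref{eq:H1}, \eqref{eq:H2}, $y>\log\rho$ and
\begin{equation}\label{eq:L}
\frac{2N}{\sqrt{y-\log\rho}}\le L,\qquad\text{where }N:=\frac{25\,M}{16\,(b-c)\sqrt{2M-1}}+\frac{\cosh\eta}{2d}.
\end{equation}
Then $u_r,u_{\tilde r}\in\mathcal A_\rho$ and $\|u_r-u_{\tilde r}\|_\rho\le L\|r-\tilde r\|_\sigma$.
\end{proposition}

\begin{proof}
Membership in $\mathcal A_\rho$ follows from Lemma~\ref{lem:strip}. We bound the derivative of $u_r$ at an arbitrary point of the segment, again called $r$. Brackets $\langle\cdot\rangle$ denote the mean over a period in $t$.

\emph{The linearized equation.} Put $\chi=(r'/r)(\theta)$, so that $P=\theta'(1-i\chi)$. For a real periodic $\omega\in H^1$, consider
\begin{equation}\label{eq:lin}
v=\mathcal H(\omega+\chi v).
\end{equation}
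This says that $\Phi:=\omega+(\chi+i)v=\omega+iPv/\theta'$ is the trace of a holomorphic function on $\D$ with $\Phi(0)$ real. Reality of $v$ means that $\Re(\Phi/P)=\omega\Re(1/P)$. By the Schwarz formula there is exactly one such $\Phi$, so \eqref{eq:lin} has a unique solution in $H^1$. The equation $v-\mathcal H(\chi v)=g$ is \eqref{eq:lin} for $v-g$, with $\omega=\chi g$. Hence the linearization of \eqref{eq:theo} is invertible in $H^1$.

By the implicit function theorem and Proposition~\ref{prop:classical}, the map $r\mapsto u_r\in H^1$ is $C^1$. Its derivative in a direction $h$ is the solution $v$ of \eqref{eq:lin} with $\omega=(h/r)(\theta)$. We claim that $\|v\|_\rho\le L\|h\|_\sigma$. By linearity, it suffices to treat two cases: $h=1$, and $h$ of mean zero with $\|h\|_\sigma=1$. In the second case $|h|\le\frac12$ on $\mathbb R$ and $|h|\le\frac12\cosh\eta$ on $\Sigma$.

\emph{The real axis.} We have $\Re(\Phi^2/P)=\omega^2\Re(1/P)-v^2/\theta'$. Put $x=\Phi(0)$. The mean value property of $1/P$, $\Phi/P$ and $\Phi^2/P$ gives
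\[
\langle\Re(1/P)\rangle=1,\qquad\langle\omega\Re(1/P)\rangle=x,\qquad\langle v^2/\theta'\rangle=\langle\omega^2\Re(1/P)\rangle-x^2 .
\]
Since $v=\Im\Phi$ and $0<\theta'\le M$,
\[
\langle|\Phi|^2\rangle=x^2+2\langle v^2\rangle\le2M\langle\omega^2\Re(1/P)\rangle-(2M-1)x^2 .
\]
Recall that $r\ge b-c$ and $M\ge P(0)=1$. The last mean is at most $x/(b-c)$ in the first case, and at most $1/(4(b-c)^2)$ in the second. Maximizing over $x$, we find in both cases
\begin{equation}\label{eq:Phi}
\langle|\Phi|^2\rangle^{1/2}\le\frac M{(b-c)\sqrt{2M-1}} .
\end{equation}

\emph{The strip.} The definition of $\Phi$ can be written as
\[
iv=\mu(\theta)\,\Phi(e^{it})-\frac h{r-ir'}(\theta).
\]
This continues $v$ to $0\le\Im t<y$. The Fourier coefficients $v_{-k}$, $k\ge1$, do not change if we subtract $\frac{15}{16}\Phi$ or a constant from the right side. By \eqref{eq:mu}, the last fraction lies within $\cosh\eta/(2d)$ of a constant, namely $1/(2d)$ in the first case and $0$ in the second. The bound \eqref{eq:Phi} holds on every horizontal line of the strip, since $\Phi$ is holomorphic in $\D$. Bessel's inequality on these lines gives $\sum_{k\ge1}|v_{-k}|^2e^{2ky}\le N^2$. As $v$ is real on $\mathbb R$ and has mean zero,
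\[
\|v\|_\rho\le2\sqrt2\sum_{k\ge1}|v_{-k}|\rho^k\le2\sqrt2\,N\Bigl(\sum_{k\ge1}\rho^{2k}e^{-2ky}\Bigr)^{1/2}\le\frac{2N}{\sqrt{y-\log\rho}} .
\]
This proves the claim. Integrating each Fourier coefficient along the segment completes the proof.
\end{proof}

\section{Verification at the reference domains}\label{sec:verification}

In Table~\ref{tab:check}, the numbers $b,p,M,\eta,d$ are exact choices. The columns $Q$ to $L$ are the values of the formulas above at $a_0=1$ and $c_k=2^{-10}\sqrt{A_k^2+B_k^2}$. They are rounded up, except for $y$, which is rounded down.

\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{l|lllll|rrrllr|r}
Domain&$b$&$p$&$M$&$\eta$&$d$&$Q$&$C$&$M_0$&$T$&$y$&$L$&$R_u/\delta_r$\\\hline
Triblob&.661&.78&8&.22&.53&2.538&4.421&7.910&.575&.0186&223&256\\
Tripuff&.794&.6&3.7&.24&.52&2.183&2.798&3.665&.560&.0439&50&128\\
Cusp&.999&0&5&.3&.07&0&4.968&4.968&.381&.0406&517&4096\\
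Eight&.474&.3&11.6&.4&.27&1.412&7.255&11.596&.591&.0233&357&1024\\
Five Star&.824&1.37&5.02&.152&.49&3.738&3.079&5.011&.597&.0205&119&128\\
Five Star$_*$&.882&.82&2.7&.2&.49&2.621&2.150&2.610&.581&.0502&36&64\\
Mushroom&.804&1.16&7.07&.178&.38&3.306&3.592&7.057&.5991&.01707&379&512\\
Shamrock&.7&.53&5&.28&.57&2.034&3.552&4.917&.587&.0379&62&128\\
Six Star&.902&1.11&2.7&.16&.49&3.202&2.108&2.621&.566&.0401&42&64\\
Pillow&.81&.35&2.8&.3&.53&1.686&2.414&2.782&.563&.0726&31&64\\
Square&.9&1.64&4.46&.129&.49&4.262&2.844&4.456&.596&.0196&118&128
\end{tabular}
\medskip
\caption{The parameters and the resulting constants.}\label{tab:check}
\end{table}

For example, Mushroom has $c=0.30882$ and $c_4=0.19531$, so that $s=0.74233$, $\varepsilon=0.41601$ and $\Gamma=0.85026$. To the digits shown,
\begin{gather*}
Cs=0.804+0.4234+1.2034+0.2349,\qquad M_0=3.591\cdot1.7902^{1.16}=7.06,\\
T=0.1428+0.4563,\qquad N=6.154+1.337,\qquad2N/\sqrt{y-\log\rho}=378.4 .
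\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
The inequality $r_0>\ell$ follows from $S>\sum'c_k$, except for Square. There we put $x=\cos4\theta$ and use
\[
-c_4x+c_8(2x^2-1)\ge-c_8-\frac{c_4^2}{8c_8}>-0.0995 .
\]
The middle condition in \eqref{eq:H1} holds for every $r$ when $p=0$. Apart from that case, all inequalities in \eqref{eq:H1} and \eqref{eq:H2} hold at $r_0$ with a margin of at least $10^{-4}$.

For $r\in\mathcal R$ we have
\[
|a_0-1|+\sum2^k|c_k(r)-c_k(r_0)|<2^{-22}.
\]
In our formulas $c_k$ carries a weight of order at most $k^2$ or $ke^{0.4k}$, and $b-c>0.07$. For the listed parameters, the quantities in \eqref{eq:H1} and \eqref{eq:H2} have Lipschitz constants below $100$ in $a_0$ and below $100\cdot2^k$ in $c_k$. They therefore move by less than $100\cdot2^{-22}<10^{-4}$. The left side of \eqref{eq:L} depends on $r$ only through $c$, and it stays below the listed $L$.

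Thus all hypotheses hold throughout the convex set $\mathcal R$. Assertions (1)--(3) follow from $r>\ell>0$ and Propositions~\ref{prop:classical} and~\ref{prop:lipschitz}.

Finally, put $r_+=a_0+\sum c_k$. In every row,
\begin{equation}\label{eq:common}
1<r_+<1.93,\qquad\sum c_k(\cosh k\eta-1)<0.2,\qquad\eta\le0.4,\qquad y>0.017 .
\end{equation}
So $\max_\Sigma|r|\le r_++0.2$, and \eqref{eq:fbound} gives $|f|\le3.2$ for $|z|\le e^{0.017}$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\sum_k|f_{r,k}|\rho^k\le\frac{3.2}{\sqrt{2(0.017-\log\rho)}}<60 .\qedhere
\]
\end{proof}

\section{The semilinear elliptic equation}\label{sec:elliptic}

\subsection{Least-energy solutions}

On $H_0^1(\Omega_r)$ let $J(v)=\frac12\int|\nabla v|^2-\frac14\int v^4$. With $v^+=\max(v,0)$ and $v^-=\min(v,0)$, put
\[
\mathcal N=\Bigl\{v\ne0:\int|\nabla v|^2=\int v^4\Bigr\},\qquad\mathcal M=\{v:v^+,v^-\in\mathcal N\}.
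\]
By least-energy solutions we mean the nonnegative minimizers of $J$ on $\mathcal N$ and the minimizers of $J$ on $\mathcal M$.

\begin{lemma}\label{lem:nehari}
Minimizers of both kinds exist, are smooth on $\overline{\Omega_r}$, and solve \eqref{eq:pde}. They are positive and sign-changing, respectively. If $\Omega_r$ contains two disjoint open disks of diameter $D$, they satisfy $|v|\le\sqrt{160}/D$.
\end{lemma}

\begin{proof}
We recall the standard argument for $\mathcal M$ \cite{CCN,LWW}. On $\mathcal N$, the value $J(v)=\frac14\int v^4$ is bounded away from zero by the Sobolev inequality, and it is the strict maximum of $J$ on the ray through $v$. A minimizing sequence in $\mathcal M$ therefore has a subsequence converging weakly, and in $L^4$, to a function with both parts nonzero. Rescaling these parts into $\mathcal N$ gives a minimizer $v$, by lower semicontinuity.

Suppose that $J'(v)\phi<0$ for some $\phi$. On a small square centered at $(1,1)$, take a small continuous $\tau\ge0$ which vanishes on the boundary and is positive at the center. All the functions $\tilde v=\alpha v^++\beta v^-+\tau(\alpha,\beta)\phi$ then satisfy $J(\tilde v)<J(v)$ and $\tilde v^\pm\ne0$. The Poincar\'e--Miranda theorem, applied to $\int|\nabla\tilde v^\pm|^2-\int(\tilde v^\pm)^4$, puts one of them in $\mathcal M$. This is a contradiction, so $J'(v)=0$.

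For $\mathcal N$, use one parameter, replace $v$ by $|v|$, and apply the strong maximum principle. Smoothness follows from elliptic regularity.

On a disk of diameter $D$ with center $x_0$, the multiple of $(1-4|x-x_0|^2/D^2)^2$ which lies in $\mathcal N$ has $4J=64\pi/D^2$. So every minimizer satisfies $\int v^4\le128\pi/D^2$.

Changing the sign of $v$ if necessary, let $V=\max v=\max|v|$. Let $A(\tau)$ be the area of $\{v>\tau\}$. For almost every $\tau\in(0,V)$, the isoperimetric inequality and the coarea formula give
\[
4\pi A\le-A'\int_{v=\tau}|\nabla v|=-A'\int_{v>\tau}v^3\le-A'\,V^3A .
\]
Hence $A(\tau)\ge4\pi(V-\tau)/V^3$, and $\int v^4\ge\int_0^V4\tau^3A\,d\tau\ge4\pi V^2/5$. Thus $V^2\le160/D^2$.
\end{proof}

\subsection{Analytic continuation of the solutions}

Let $Z_{m,n}$ be the complex Zernike polynomials, whose properties (Z1)--(Z3) are listed in Appendix~\ref{app}. For $g=\sum g_{m,n}Z_{m,n}$, put $|g|_a=\sum|g_{m,n}|e^{an}$. For real $g$ one has $\|g\|_\varrho\le\sqrt2\,|g|_{\log\varrho}$. Fix
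\[
\bar a=1/500>\log\varrho .
\]

\begin{proposition}\label{prop:analytic}
Let $f$ be holomorphic near $\{|z|\le e^{\bar a}\}$, with $|f'|\le K$ on this disk. Let $w\in C^\infty(\overline\D)$ be a real solution of \eqref{eq:disk} with $q=|f'|^2$ and $|w|\le V$. If $KV\le298$, then
\[
|w|_a\le432\,K^2V^3\bigl(1-e^{-2(\bar a-a)}\bigr)^{-1/2}\qquad(0\le a<\bar a).
\]
\end{proposition}

\begin{proof}
Regard $Z_{m,n}$ as a polynomial in $z$ and $\zeta=\bar z$, and let $(z,\zeta)$ vary in $\mathbb C^2$. For $|\alpha|+|\beta|\le1$, put
\[
\gamma_{\alpha\beta}(a)=\bigl(\alpha e^a+\beta e^{-a},\ \bar\alpha e^{-a}+\bar\beta e^a\bigr).
\]
For $a\ge0$, let $E_a$ be the set of all these points. It is convex, and $E_0=\{(z,\bar z):|z|\le1\}$. If $|a'|<a$, then $(e^{a'},e^{-a'})=\gamma_{\alpha\beta}(a)$ with $\alpha,\beta>0$ and $\alpha+\beta=\cosh a'/\cosh a<1$. By rotation and convexity, the interior of $E_a$ contains $E_{|a'|}$ and the points $(z,1/z)$ with $|z|=e^{a'}$.

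At $(z,\zeta)=\gamma_{\alpha\beta}(a)$, with $\lambda=|\alpha|+|\beta|$, direct computation gives
\[
\tfrac12(|z|^2+|\zeta|^2)+|z\zeta-\lambda^2|=\lambda^2\cosh2a .
\]
Thus on $E_a$ we have $|z|,|\zeta|\le e^a$ and
\begin{equation}\label{eq:E}
|\zeta-\bar z|\le2\sinh a,\qquad|z|^2+|\zeta|^2+2|z\zeta-1|\le2\cosh2a .
\end{equation}

For real $t$, the function $Z_{m,n}(\gamma_{\alpha\beta}(it))$ is a trigonometric polynomial of degree at most $n$, bounded by $1$. Hence $|Z_{m,n}|\le e^{an}$ on $E_a$. If $|w|_a<\infty$, the series of $w$ therefore converges uniformly on $E_a$ to a function $W(z,\zeta)$, holomorphic in the interior.

By (Z3) and smoothness, $|w|_0<\infty$. Let $a^*$ be the supremum of the $a\le\bar a$ with $|w|_a<\infty$. We prove that $a^*=\bar a$.

\emph{Step 1: a finite norm allows a larger weight.} Suppose that $|w|_a<\infty$ and $a+\epsilon\le\bar a$. For $j\in\mathbb N$, the weight $\omega_n=e^{an+\epsilon\min(n,j)}$ is nondecreasing and submultiplicative, and $F(\epsilon)=\sum|w_{m,n}|\omega_n$ is finite. Since $w=(-\Delta)^{-1}(qw^3)$ and $|q|_{\bar a}<\infty$, properties (Z1) and (Z2) give
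\[
\sum n^2|w_{m,n}|\omega_n\le C_1^2F^3,
\]
with $C_1$ independent of $a$, $\epsilon$ and $j$. By the Cauchy--Schwarz inequality, $F'\le C_1F^2$. Integrating and letting $j\to\infty$, we obtain
\begin{equation}\label{eq:open}
|w|_{a+\epsilon}<\infty\qquad\text{whenever }C_1\epsilon\,|w|_a<1 .
\end{equation}
In particular $a^*>0$.

\emph{Step 2: $|W|\le6V$ on $E_a$ for $a<a^*$.} Extend $w$ to the plane by $w(z)=-w(1/\bar z)$. The extension is $C^1$, with $|w|\le V$ and $|\Delta w|\le K^2V^3$. In any Cartesian coordinates, the maximum principle in the strip $0<x_1<h$ gives
\[
\tfrac12|w(x_1,x_2)-w(-x_1,x_2)|\le Vx_1/h+\tfrac12K^2V^3x_1(h-x_1).
\]
Take $h=\sqrt2/(KV)$ and let $x_1\to0$. This gives Landau's bound $|\nabla w|\le\sqrt2KV^2$. So $|W_z|,|W_\zeta|\le KV^2/\sqrt2$ on $E_0$.

Let $X(a)=\max_{E_a}|W|$. By the identity theorem,
\[
-4W_{z\zeta}=f'(z)\overline{f'(\bar\zeta)}\,W^3,\qquad W(z,1/z)=0 .
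\]
Hence $|W_{z\zeta}|\le K^2X(a)^3/4$ on $E_a$, and $W_z=z^{-2}W_\zeta$ at $(z,1/z)$.

Let $(z,\zeta)\in E_a$. If $|z|\le1$, we estimate $W_z$ by integrating $W_{z\zeta}$ along the segment to $(z,\bar z)\in E_0$. Its length is at most $2\sinh a$. If $|z|>1$, we integrate to $(z,1/z)$, pass from $W_z$ to $W_\zeta$ there, and integrate on to $(1/\bar z,1/z)\in E_0$. Put $\nu=|\zeta-1/z|$, so that $|\zeta|^2\ge(|z|^{-1}-\nu)^2$. By \eqref{eq:E}, the total length satisfies
\[
\bigl(\nu+|z|-|z|^{-1}\bigr)^2\le|z|^2+|\zeta|^2+2|z|\nu-2\le4\sinh^2a .
\]
All these segments lie in $E_a$. In both cases, and symmetrically for $W_\zeta$, we obtain
\[
|W_z|,\ |W_\zeta|\le\frac{KV^2}{\sqrt2}+\frac12K^2X(a)^3\sinh a\qquad\text{on }E_a .
\]

Along $\gamma_{\alpha\beta}$ one has $|dz|+|d\zeta|\le2\cosh a\,da$. In the variable $x=KV\sinh a\le0.6$, this yields
\[
\frac XV\le1+\sqrt2\,x+\int_0^x\tilde x\Bigl(\frac XV\Bigr)^3d\tilde x=:(1+\sqrt2\,x)\,Y(x).
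\]
Here $Y(0)=1$ and $Y\ge1$, so $Y'\le x(1+\sqrt2\,x)^2Y^3$. Therefore
\[
Y^{-2}\ge1-x^2-\tfrac{4\sqrt2}3x^3-x^4>0.1,
\]
and $X\le1.85\sqrt{10}\,V<6V$.

\emph{Step 3: return to the coefficients.} Let $0<a<a^*$ and $g=qw^3$. Then $|g|_a<\infty$, and by Step 2 the extension of $g$ is bounded on $E_a$ by $B=216K^2V^3$.

A great circle of $S^3\subset\mathbb C^2$ projects to a curve $t\mapsto\gamma_{\alpha\beta}(it)$ in $E_0$. Continue the mean value formula in (Z3) to $t=-ia$, term by term. It shows that
\[
\Bigl|\sum g_{m,n}\frac{\sinh(n+1)a}{(n+1)\sinh a}\,Z_{m,n}\Bigr|\le B\qquad\text{on }\D .
\]
Since $\sinh(n+1)a\ge e^{an}\sinh a$, orthogonality gives $\sum|g_{m,n}|^2e^{2an}(n+1)^{-3}\le B^2$. There are $n+1$ values of $m$ for each $n$. By (Z2) and the Cauchy--Schwarz inequality,
\[
|w|_{a-\epsilon}\le2\sum\frac{|g_{m,n}|e^{(a-\epsilon)n}}{(n+1)^2}\le2B\,(1-e^{-2\epsilon})^{-1/2}\qquad(0<\epsilon\le a).
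\]
By monotone convergence this also holds for $a=a^*$. In particular $\epsilon\,|w|_{a^*-\epsilon}\to0$ as $\epsilon\to0$. If $a^*<\bar a$, then \eqref{eq:open} gives $|w|_{a^*+\epsilon}<\infty$ for small $\epsilon$, which is impossible. So $a^*=\bar a$, and the last display is the assertion.
\end{proof}

\subsection{Persistence under perturbations of the domain}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Let $r\in\mathcal R$. The solutions exist by Lemma~\ref{lem:nehari}. Since
\[
\ell\ge c\cos\varphi_1+\sqrt{b^2-c^2\sin^2\varphi_1},
\]
the domain $\Omega_r$ contains a disk of radius $b$, and we may take $D=b$. For Eight we take $D=1.08$ instead. This is allowed because
\[
r\ge0.278+1.05\cos^2(\varphi_2/2)\ge1.08\,|\cos(\varphi_2/2)|,
\]
and the last expression describes two circles of diameter $1.08$ tangent at the origin. In every row, $V:=\sqrt{160}/D<20$ and $Mr_+/D<18.5$. The two largest values of the latter quotient are $18.49$ for Eight and $16.80$ for Triblob.

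On $|z|=1$ we have $|f'|=|Pf|\le Mr_+$. On $|z|=e^{0.017}$, the bounds \eqref{eq:fbound} and \eqref{eq:common} give $|f'|\le7.2\,Mr_+$. By the three-circles theorem we may take $K=1.27\,Mr_+$, because $7.2^{2/17}<1.27$. Then
\[
KV\le1.27\cdot18.5\cdot\sqrt{160}<298 .
\]
Proposition~\ref{prop:analytic} applies to every $w\in\mathcal S_r$ and gives
\[
\|w\|_\varrho\le\sqrt2\cdot432\cdot298^2\cdot20\cdot102<2^{37}.
\]

Finally, let $r_j\to r_0$ and $w_j\in\mathcal S_{r_j}$. The norms $|w_j|_a$ are bounded for some $a>\log\varrho$, so a subsequence converges in $\mathcal C_\varrho$. By Theorem~\ref{thm:conformal} and Cauchy's estimates, $q_{r_j}/q_{r_0}\to1$ uniformly on $\overline\D$. After pullback, the maximum of $J$ on the ray through $w$ is $(\int|\nabla w|^2)^2/(4\int q_rw^4)$. Hence the minimal energies converge. The limit solves \eqref{eq:disk} for $r_0$ and has the minimal energy. By the Sobolev inequality, the nonzero parts $w_j^\pm$ stay away from $0$ in $L^4$, so the limit has the same type. It therefore belongs to $\mathcal S_{r_0}$.
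\end{proof}

\section{Open problems}

Our argument does not show that the least-energy solutions are nondegenerate. An analytic proof of this for the domains of Table~\ref{tab:data} would turn the last assertion of Theorem~\ref{thm:elliptic} into Lipschitz dependence along locally unique branches.

\appendix

\section{The Zernike representation}\label{app}

For $n-|m|$ even and nonnegative, $Z_{m,n}=R_n^{|m|}(|z|)e^{im\vartheta}$ is a polynomial of degree $n$ in $z$ and $\bar z$. In particular $Z_{n,n}=z^n$ and $Z_{-n,n}=\bar z^n$. The following facts are standard; see \cite{Koornwinder,AK}.

\begin{itemize}
\item[(Z1)] One has $|Z_{m,n}|\le1$ on $\D$. The product $Z_{m,n}Z_{m',n'}$ is a convex combination of Zernike polynomials of degree at most $n+n'$.

\item[(Z2)] For the Dirichlet Laplacian on $\D$,
\[
(-\Delta)^{-1}Z_{m,n}=\frac{Z_{m,n}-Z_{m,n+2}}{4(n+1)(n+2)}+\frac{Z_{m,n}-Z_{m,n-2}}{4n(n+1)},
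\]
where the second fraction is omitted if $n=|m|$. The moduli of the coefficients add up to at most $\frac98(n+1)^{-2}$.

\item[(Z3)] The $Z_{m,n}$ form an orthogonal basis of $L^2(\D)$, and the mean of $|Z_{m,n}|^2$ is $1/(n+1)$. The projection $S^3\ni(z,z')\mapsto z$ carries normalized surface measure to normalized area, and it lifts $Z_{m,n}$ to a spherical harmonic $Y$ of degree $n$. By the Funk--Hecke formula, for $e\in S^3$ the mean of $Y(e\cos t+e'\sin t)$ over the unit vectors $e'\perp e$ of $\mathbb R^4$ equals
\[
\frac{\sin(n+1)t}{(n+1)\sin t}\,Y(e).
\]
\end{itemize}

\end{document}
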